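# Welding quantum surfaces by Itô's formula: a short proof of the quantum zipper theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheffield proved that the length-preserving conformal welding of two independent $\gamma$-quantum wedges is a $(\gamma-2/\gamma)$-quantum wedge decorated by an independent SLE$_{\gamma^2}$, and that this picture is stationary under zipping. We give a short proof for all $\gamma\in(0,2)$. Its main step is an Itô calculation of the rate at which the reverse Loewner flow absorbs quantum boundary length. The rate is the same on both sides of the origin, and this forces the two lengths of the curve to agree. The same formula then identifies the surfaces on the two sides.

## 1 Introduction

### 1.1 Overview

A simple curve drawn on a Liouville quantum gravity surface inherits a length from each of its two sides. The main result of [She16] is that, for an independent SLE on a suitable surface, these lengths coincide and the two sides are independent quantum wedges. The theorems below are Sheffield's. Our contribution is the proof.

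In [She16] the equality of lengths comes near the end of a long argument. That argument uses a reverse coupling with force points, time reversal of Bessel processes, a limiting construction of a length-stationary zipper, and the ergodic theorem. A detailed account appears in [BP, Chapter 8].

The simplest earlier proof of the equality that we know is due to Powell and Sepúlveda [PS26]. They identify each length with a multiplicative chaos on a one-sided conformal Minkowski content, which they construct using [LR15]. This yields more than equality (it sharpens [Ben18] and covers $\gamma=2$), but it concerns the lengths rather than the wedge decomposition. Baverez and Jego [BJ25] obtain a loop version of the independence statement from integration by parts formulas for the SLE loop measure. They combine it with known results on quantum length to obtain a welding.

The proof given here needs no force points, Bessel processes, ergodic theorem or Minkowski content. We compute the conditional expectation of the boundary length that has *not yet* been zipped up. This is an explicit one-dimensional integral, and its drift reduces to a boundary term at the origin. The resulting identity, Proposition 4.2, gives the equality of lengths in a few lines. It also reduces the wedge decomposition to a statement about typical boundary points of a free field.

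Several ideas are borrowed, although no result of [She16] is assumed.

* The martingales of Section 4.1 are those of [She16] and [DS11b], and the expected length element $|u|\,du$ appears in [DS11b]. Lemma 4.1 is an elementary relative of Ang's zipper for Liouville fields [Ang23].
* Characterizing a length by a Doob–Meyer decomposition goes back to Lawler and Sheffield [LS11]. Such a route, through the natural parameterization, is suggested in [She16, Section 5.1] and [DS11b]. We work instead on the real line with the reverse flow, in the spirit of Revuz's correspondence between additive functionals and measures.
* Section 5 adapts four devices from [She16]: zooming in at typical points, shifting such a point slightly, perturbing the field by a bump function, and using removability. An argument about null sets replaces the conditioning on boundary lengths used there.

### 1.2 Quantum surfaces and quantum wedges

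Throughout,
$$\gamma\in(0,2),\qquad \kappa=\gamma^2,\qquad Q=\frac2\gamma+\frac\gamma2,\qquad \mathfrak h_0(z)=\frac2\gamma\log|z|.$$
A *field* is a distribution on the upper half-plane $\mathbb H$, and $H_r=\{z\in\mathbb H:|z|<r\}$. Let $\tilde h$ be the free boundary Gaussian free field (GFF) with mean zero on the unit semicircle. Its covariance is
$$K(z,z')=G(z,z')+2\log^+|z|+2\log^+|z'|,\qquad G(z,z')=-\log|z-z'|-\log|z-\overline{z'}|.$$
The *quantum length* of a field $h$ is the measure $\nu_h=\lim_{\varepsilon\to0}\varepsilon^{\gamma^2/4}e^{\gamma h_\varepsilon(x)/2}dx$ on $\mathbb R$. Here $h_\varepsilon(x)$ is a semicircle average and $\varepsilon$ runs through powers of two.

For a conformal map $\psi$ put
$$\psi^*h=h\circ\psi+Q\log|\psi'|.$$
A *quantum surface* is a domain with a field, up to such changes of coordinates. Lengths and marked points are carried along by $\psi$.

Let $\alpha<Q$. For $t\ge0$ let $A_t$ be a Brownian motion from $0$ with variance $2t$ and drift $\alpha-Q$. Let $(A_{-t})_{t\ge0}$ be an independent Brownian motion with the same variance and the opposite drift, observed from its last zero onward. Let $h^\dagger$ be an independent GFF with its averages over semicircles about $0$ subtracted. The **$\alpha$-quantum wedge** is the surface, marked at $0$ and $\infty$, with field
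$$w=h^\dagger-Q\log|\cdot|+A_{-\log|\cdot|}.$$
We may couple $w$ with $\tilde h$ so that
$$w-\tilde h\ \text{ is continuous on }\overline{\mathbb H}\setminus\{0\},\qquad w=\tilde h-\alpha\log|\cdot|\ \text{ on }H_1. \tag{1.1}$$

### 1.3 Theorem statement: welding by quantum length

Let $B$ be a standard Brownian motion independent of $\tilde h$, with filtration $(\mathcal F_t)$. The reverse Loewner flow is
$$df_t(z)=-\frac{2}{f_t(z)}\,dt-\gamma\,dB_t,\qquad f_0(z)=z.$$
Let $[a_t,b_t]$ be the set of real points that have reached $0$ by time $t$. For fixed $T$, the map $f_T$ sends $\mathbb H$ onto $\mathbb H\setminus\eta(0,T]$, where $\eta$ is an SLE$_\kappa$ run for capacity time $T$. It sends both $a_t$ and $b_t$ to $\eta(T-t)$.

**Theorem 1.1** ([She16, Theorems 1.2–1.4], for $\kappa<4$). *Fix $T>0$ and let $h=f_T^*(\tilde h+\mathfrak h_0)$. Modulo additive constants, $h$ has the law of $\tilde h+\mathfrak h_0$. Almost surely*
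$$\nu_h[a_t,0]=\nu_h[0,b_t]\qquad\text{for all }t\le T,$$
*and no other simple curve induces the same identification of $[a_T,0]$ with $[0,b_T]$. In particular $h$ determines $\eta[0,T]$.*

### 1.4 Theorem statement: wedges and the length zipper

Let $\eta$ be an SLE$_\kappa$ from $0$ to $\infty$, independent of a wedge $w$. Let $D_1$ and $D_2$ be the domains to its left and right. Let $F_t:\mathbb H\to\mathbb H\setminus\eta(0,t]$ be the inverse of the centered Loewner map. The left and right lengths along $\eta(0,t)$ are defined by unzipping: they are the images under $F_t$ of $\nu_{F_t^*w}$ on the two intervals that $F_t$ maps onto $\eta(0,t)$.

The *configuration* $X=((D_1,w),(D_2,w))$ is considered up to dilations of $\mathbb H$. One may choose the representative in which $H_1$ has unit quantum area, as in [She16]. For $\ell\ge0$, let $\mathcal Z_{-\ell}X$ be the configuration obtained by pulling back under $F_t$, where $\eta(0,t)$ has length $\ell$.

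**Theorem 1.2** ([She16, Theorem 1.8]). *Let $w$ be a $(\gamma-2/\gamma)$-quantum wedge.*

1. *The surfaces $(D_1,w)$ and $(D_2,w)$, marked at $0$ and $\infty$, are independent $\gamma$-quantum wedges. Their lengths along $\eta$ agree, and the two surfaces almost surely determine $X$.*
2. *The map $\mathcal Z_{-\ell}$ has an almost surely unique inverse $\mathcal Z_\ell$, given by conformal welding. For all $s,t\in\mathbb R$, the map $\mathcal Z_t$ preserves the law of $X$, and $\mathcal Z_{s+t}=\mathcal Z_s\mathcal Z_t$ almost surely.*

### 1.5 Organization

Section 2 explains the idea, and Section 3 lists the standard facts we use. Section 4 contains the main calculation and proves Theorem 1.1. Section 5 proves Theorem 1.2. Section 6 poses two questions.

## 2 Interpretation: length flowing into the origin

This section is only motivation. With a suitable normalization of the field, the interval $[0,u]$ has expected length $u^2/2$. Fix a large $x>0$. After zipping for time $t$, the part of $[0,x]$ still on the real line occupies $[0,f_t(x)]$. So it should have conditional expected length $f_t(x)^2/2$, and
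$$d\big(\tfrac12f_t(x)^2\big)=-\tfrac{4-\kappa}{2}\,dt-\gamma f_t(x)\,dB_t.$$
Thus length is absorbed at mean rate $(4-\kappa)/2$. The same computation applies to $x<0$.

Equal means are not enough. We will see, however, that the two rates remain equal after weighting by any function of the field and of the past of $B$. The difference of the two absorbed lengths then behaves as a continuous martingale of finite variation, and so it vanishes.

## 3 Free field and SLE overview

Test functions $\rho$ are real, smooth and compactly supported in $\mathbb H$. The *mass* of $\rho$ is $\int\rho$. A finite measure on fields modulo constants is determined by the integrals of $e^{(h,\rho)}$ for $\rho$ of mass zero, provided these are finite.

### 3.1 The field and its boundary measure

For (G1)–(G3) see [DS11a] and [BP].

**(G1) Markov and Cameron–Martin properties.** Take finitely many half-discs centered on $\mathbb R$, whose closures are disjoint and avoid the unit semicircle. Given $\tilde h$ outside them, its restrictions to them are independent mixed GFFs (free on the diameter, zero on the arc) plus harmonic functions that are smooth across the open diameters.

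Adding a function of finite Dirichlet energy to $\tilde h$ or to a mixed GFF gives an equivalent law, provided the function vanishes on the unit semicircle or on the arc, respectively. The total variation distance between the two laws tends to zero with the energy.

**(G2) Length.** The measure $\nu_{\tilde h}$ is locally determined by the field. It is almost surely locally finite, atomless and positive on intervals. If $m$ is a possibly random function, then $\nu_{h+m}=e^{\gamma m/2}\nu_h$ wherever $m$ is continuous up to the boundary. Isolated singular points of $m$ are given no mass.

Suppose a fixed conformal map $\psi$ from $\mathbb H$ into $\mathbb H$ extends analytically across an interval $J$ and maps it into $\mathbb R$. Then almost surely $\psi$ carries $\nu_{\psi^*\tilde h}|_J$ to $\nu_{\tilde h}|_{\psi(J)}$. This rule persists if we add a continuous function to the field, change its law modulo constants in an absolutely continuous way, or take $\psi$ random and independent of the field.

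**(G3) Typical points.** Let $h=\tilde h+m$, with $m$ deterministic and continuous apart from finitely many logarithmic singularities. For measurable $\Psi\ge0$,
$$\mathbb E\int\Psi(h,u)\,\nu_h(du)=\int e^{\frac\gamma2m(u)+\frac{\gamma^2}2\log^+|u|}\ \mathbb E\,\Psi\big(h+\tfrac\gamma2K(\cdot,u),u\big)\,du.$$

**(G4) Scaling of wedges.** For each constant $C$, a dilation depending only on $A$ and $C$ turns $w+C$ into a field with the law of $w$.

To see this, use Williams' reversal theorem [Wil74]. It says that the Brownian motion with drift $\alpha-Q$, run from $b>0$ until it hits $0$ and then reversed, is $(A_{-t})$ run until its last visit to $b$. So $A$ is the limit as $b\to\infty$ of that Brownian motion, with time centered at its first zero. This description is unaffected by adding $C$ and recentering, and a time shift of $A$ is a dilation.

The measure $\nu_w$ is finite near $0$, since $A$ has negative drift. Each half-line has infinite length, because that length is positive and its law is invariant under multiplication by constants.

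### 3.2 SLE

**(S1) The curve** [RS05]. For $\kappa<4$, SLE$_\kappa$ is a simple curve of zero area that meets $\mathbb R$ only at $0$ and tends to $\infty$. Its law is scale invariant. For fixed $t$, the maps $F_t$ and $f_t$ have the same law. Since the curve is simple, $a_t$ and $b_t$ are continuous and strictly monotone.

Because $\eta$ has zero area and is independent of $w$, nothing is lost by restricting $w$ to $D_1\cup D_2$. Indeed, $(w,\rho)$ is the limit in probability of $(w,\chi_n\rho)$, for cutoffs $\chi_n$ vanishing on shrinking neighborhoods of $\eta$.

**(S2) Removability.** Almost surely, every homeomorphism of $\mathbb H$ onto itself that is conformal off $\eta$ is conformal.

Indeed, the complement of the union of $\eta[0,n]$ and its mirror image is a Hölder domain [RS05, Theorem 5.2]. A continuous function that is $W^{1,2}$ off the boundary of such a domain is $W^{1,2}$ across it [JS00]. Apply this to the homeomorphism times a smooth cutoff, and use Weyl's lemma. As in [She16], removability serves only to make weldings unique.

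## 4 Coupling quantum length with reverse SLE

### 4.1 The coupling and the additive constant

Expected lengths depend on the additive constant of the field, so we choose a normalization suited to them. Define
$$\hat h=\tilde h+\mathfrak h_0-\gamma\log^+|\cdot|,\qquad h^\circ=\tilde h+\mathfrak h_0-\gamma\log|\cdot|.$$
If $\Psi\geq0$ is a function of the field modulo constants, (G3) gives
$$\mathbb E\int\Psi(\hat h,u)\,\nu_{\hat h}(du)=\int|u|\ \mathbb E\,\Psi\big(\tilde h+\mathfrak h_0-\gamma\log|\cdot-u|,\,u\big)\,du. \tag{4.1}$$

Put $\mathfrak h_t=f_t^*\mathfrak h_0$ and $G_t(z,z')=G(f_t(z),f_t(z'))$, and let
$$Z_t(\rho)=\exp\Big((\mathfrak h_t,\rho)+\tfrac12\iint\rho(z)G_t(z,z')\rho(z')\,dz\,dz'\Big).$$
The formula for Gaussian exponential moments shows that
$$Z_t(\rho)=\begin{cases}\mathbb E\big[e^{(f_t^*(\tilde h+\mathfrak h_0),\rho)}\mid B\big]&\text{if $\rho$ has mass }0,\\[2pt] \mathbb E\big[e^{(f_t^*\hat h,\rho)}\mid B\big]&\text{if $\rho$ has mass }\gamma/2.\end{cases} \tag{4.2}$$
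In the second case, the $\log^+$ terms of $K$ add $\gamma(\log^+|f_t|,\rho)$ to the exponent. This cancels the $\log^+$ term in the mean of $\hat h$.

Call a measurable functional $\Psi\ge0$ *length-like* if $\Psi(h+c)=e^{\gamma c/2}\Psi(h)$ for all constants $c$.

**Lemma 4.1.** *Fix $t\ge0$.*

1. *The fields $f_t^*(\tilde h+\mathfrak h_0)$ and $\tilde h+\mathfrak h_0$ have the same law modulo constants.*
2. *For length-like $\Psi$ we have $\mathbb E\Psi(f_t^*\hat h)=\mathbb E\Psi(\hat h)$. In particular, the laws of $f_t^*\hat h$ and $\hat h$ modulo constants are equivalent.*

*Proof.* Itô's formula gives
$$d\log f_t=-\frac{\gamma Q}{f_t^2}dt-\frac\gamma{f_t}dB_t,\qquad d\log f_t'=\frac2{f_t^2}dt,\qquad d\log\big(f_t(z)-f_t(z')\big)=\frac{2\,dt}{f_t(z)f_t(z')}.$$
The last identity also holds with $f_t(z')$ conjugated. Hence
$$d\mathfrak h_t=-\operatorname{Re}\frac2{f_t}\,dB_t,\qquad dG_t(z,z')=-\operatorname{Re}\frac2{f_t(z)}\operatorname{Re}\frac2{f_t(z')}\,dt.$$
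Since $\operatorname{Im}f_t(z)$ increases in $t$, the function $1/f_t$ is bounded on the support of $\rho$ by a deterministic constant. We may therefore integrate against $\rho$ to obtain
$$dZ_t(\rho)=-Z_t(\rho)\Big(\operatorname{Re}\frac2{f_t},\rho\Big)dB_t. \tag{4.3}$$
So for every $\rho$, the process $Z(\rho)$ is a martingale whose supremum over a bounded time interval has all moments. Part 1 follows from (4.2).

For part 2, fix $\rho_0$ of mass $\gamma/2$ and weight the laws of $f_t^*\hat h$ and $\hat h$ by $e^{(\cdot,\rho_0)}$. For $\rho$ of mass zero, both weighted measures integrate $e^{(\cdot,\rho)}$ to $Z_0(\rho_0+\rho)$. They therefore agree modulo constants. Now integrate $\Psi e^{-(\cdot,\rho_0)}$, which is a function of the field modulo constants. ∎

### 4.2 The rate at which length is absorbed

Fix $T>0$ and write
$$\hat h^T=f_T^*\hat h,\qquad L_t=\nu_{\hat h^T}[a_t,0],\qquad R_t=\nu_{\hat h^T}[0,b_t]\qquad(0\le t\le T).$$
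By Lemma 4.1, $\nu_{\hat h^T}$ is locally finite and atomless. So $L$ and $R$ are continuous increasing processes.

**Proposition 4.2.** *Let $\lambda=(4-\kappa)/2$. Let $\Phi_t(h)\ge0$ be a measurable function of $t$, of the stopped path $B_{\cdot\wedge t}$, and of a field $h$ modulo constants. Then*
$$\mathbb E\int_0^T\Phi_t(\hat h^T)\,dR_t\;=\;\lambda\int_0^T\mathbb E\,\Phi_t(f_t^*h^\circ)\,dt\;=\;\mathbb E\int_0^T\Phi_t(\hat h^T)\,dL_t.$$

*Proof.* Fix $\rho$ of mass zero and write $Z_t=Z_t(\rho)$. Fix $x>0$, and let $\tau$ be the time at which $f_t(x)$ reaches $0$. Set $W=\gamma B$ and $g_t=f_t+W_t$, so that $\partial_tg_t=-2/(g_t-W_t)$. For real $v,y$ define
$$p_t(v)=e^{-\gamma(\log|g_t-v|,\,\rho)},\qquad q_t(v)=\Big(\operatorname{Re}\frac1{g_t-v},\rho\Big),\qquad I_t(y)=\int_y^{g_t(x)}(v-y)\,p_t(v)\,dv,$$
the last for $t\le\tau$. Let $Y_t=Z_tI_t(W_t)$.

*Step 1: the length not yet absorbed.* We claim that for $t\le T$,
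$$\mathbb E\Big[e^{(\hat h^T,\rho)}\big(\nu_{\hat h^T}[0,x]-R_{t\wedge\tau}\big)\Bigm|\mathcal F_t\Big]=Y_{t\wedge\tau}. \tag{4.4}$$
On $\{\tau\le t\}$ both sides vanish, because $b_\tau=x$ and $g_\tau(x)=W_\tau$.

For the other case, write $f_T=f_{t,T}\circ f_t$, where $f_{t,T}$ is driven by the increments of $B$ after time $t$. The field $k=f_{t,T}^*\hat h$ is independent of $\mathcal F_t$, has the law of $f_{T-t}^*\hat h$, and satisfies $\hat h^T=f_t^*k$. On $\{t<\tau\}$, the map $f_t$ sends $(b_t,x]$ analytically onto $(0,f_t(x)]$. By (G2), the variable inside the expectation equals
$$e^{(f_t^*k,\rho)}\,\nu_k(0,f_t(x)].$$
Given $\mathcal F_t$, this is a length-like functional of $k$. Lemma 4.1 therefore lets us replace $k$ by $\hat h$. By (4.1) and (4.2), the conditional expectation is then
$$Z_t\int_0^{f_t(x)}u\,e^{-\gamma(\log|f_t-u|,\,\rho)}\,du.$$
Substituting $v=u+W_t$ gives (4.4).

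*Step 2: the drift.* Direct differentiation gives $\partial_vp_t=\gamma q_tp_t$. The identity
$$\frac{v-W_t}{(g_t-v)(g_t-W_t)}=\frac1{g_t-v}-\frac1{g_t-W_t}$$
gives
$$(v-W_t)\,\partial_tp_t(v)=2\gamma\big(q_t(v)-q_t(W_t)\big)p_t(v)=2\,\partial_vp_t(v)-2\gamma q_t(W_t)\,p_t(v).$$
Let $J_t=\int_{W_t}^{g_t(x)}p_t(v)\,dv$. For $t<\tau$, at $y=W_t$,
$$\partial_yI_t=-J_t,\qquad \partial_y^2I_t=p_t(W_t),\qquad \partial_tI_t=-2p_t(W_t)-2\gamma q_t(W_t)J_t.$$
In the last formula, the moving endpoint contributes $-2p_t(g_t(x))$, which cancels the upper boundary term of $\int2\,\partial_vp_t$. Itô's formula and (4.3) now read
$$d\big(I_t(W_t)\big)=-\big(\lambda p_t(W_t)+2\gamma q_t(W_t)J_t\big)dt-\gamma J_t\,dB_t,\qquad dZ_t=-2q_t(W_t)Z_t\,dB_t.$$
The cross variation is $2\gamma q_t(W_t)J_tZ_t\,dt$. It cancels the second drift term in the product, so
$$Y_{t\wedge\tau}+\lambda\int_0^{t\wedge\tau}Z_r\,p_r(W_r)\,dr \tag{4.5}$$
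is a local martingale.

It is a true martingale on $[0,T]$. On the support of $\rho$, the quantities $1/|g_t(z)-v|$ and $|g_t(z)-g_t(z')|$ are bounded by deterministic constants, uniformly in $t\le T$ and $v\in\mathbb R$. Hence so is the ratio $|g_t(z)-v|/|g_t(z')-v|$. As $\rho$ has mass zero, $p$ is bounded. Also $|f_t(x)|\le|x|+\sup_{[0,T]}|W|$ up to time $\tau\wedge T$. So the supremum of (4.5) is integrable.

*Step 3: conclusion.* Let $s<t\le T$ and $V\in\mathcal F_s$. By (4.4) and the martingale property of (4.5),
$$\mathbb E\Big[1_V\,e^{(\hat h^T,\rho)}(R_{t\wedge\tau}-R_{s\wedge\tau})\Big]=\lambda\,\mathbb E\Big[1_V\int_{s\wedge\tau}^{t\wedge\tau}Z_r\,p_r(W_r)\,dr\Big].$$
By (4.2), $Z_rp_r(W_r)=\mathbb E[e^{(f_r^*h^\circ,\rho)}\mid B]$. Let $x\to\infty$, so that $\tau\uparrow\infty$. Monotone convergence gives the first asserted equality for
$$\Phi_r(h)=1_{(s,t]}(r)\,1_V\,e^{(h,\rho)}.$$
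Both sides are finite. By uniqueness of Laplace transforms, we may replace $e^{(h,\rho)}$ by any nonnegative function of $h$ modulo constants. The sets $(s,t]\times V$ form a $\pi$-system generating the $\sigma$-algebra of $(r,B_{\cdot\wedge r})$, $0<r\le T$. So the equality holds for all $\Phi$.

For $L$, take $x<0$. The integral in Step 1 becomes $\int_{f_t(x)}^0|u|(\cdots)\,du=\int_0^{f_t(x)}u(\cdots)\,du$. Thus $Y$ is given by the same formula, and Steps 2 and 3 are unchanged. ∎

### 4.3 The two lengths agree

**Proof of Theorem 1.1.** Taking $\Phi=1$ gives $\mathbb ER_T=\mathbb EL_T=\lambda T<\infty$. The event $\{R_t>L_t\}$ depends only on $a_t$, $b_t$ and $\hat h^T$ modulo constants, so its indicator is an admissible $\Phi$. The process $R-L$ is continuous, has finite variation and starts at $0$. Hence for every $s\le T$,
$$\mathbb E\,(R_s-L_s)^+=\mathbb E\int_0^s1_{\{R_t>L_t\}}\,(dR_t-dL_t)=0.$$
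The same holds with $L$ and $R$ exchanged. By continuity, $L\equiv R$ almost surely.

Now let $m$ be a possibly random function, continuous on $\overline{\mathbb H}\setminus\{0\}$. Then $f_T^*(\hat h+m)=\hat h^T+m\circ f_T$, and $m\circ f_T$ takes equal values at $a_t$ and $b_t$ for $t<T$. By (G2),
$$\text{the left and right length measures of $\hat h+m$ on $\eta(0,T)$ agree.} \tag{4.6}$$
The choice $m=\gamma\log^+|\cdot|$ gives the length identity in the theorem. The law of $h$ was found in Lemma 4.1.

Suppose that another simple curve, with normalized map $\check f$, induces the same identification. Then $\check f\circ f_T^{-1}$ extends to a homeomorphism of $\overline{\mathbb H}$ that is conformal off $\eta$, fixes $0$, and is asymptotic to $z$ at infinity. By (S2) it is the identity. Finally, $h$ and $T$ determine the interval being welded, since capacity increases strictly with that interval. ∎

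By (1.1), statement (4.6) applies to a wedge with an independent SLE. The lengths obtained by unzipping to two times $t<t'$ are consistent, by (G2), because $F_t^{-1}\circ F_{t'}$ is independent of $F_t^*w$. So in the setting of Theorem 1.2, the curve $\eta$ carries a single length measure, which is atomless and positive on arcs.

## 5 Quantum wedges and the zipper

The plan is to unzip $\eta$ and look near the two preimages of its starting point. By Proposition 4.2, these are distributed like a length-typical point of a free field and its welding partner. We show that the field near such a pair looks like two independent $\gamma$-wedges. Scale invariance turns this local statement into Theorem 1.2.

### 5.1 Germs at typical points

For a field $h$ and $x,y\in\mathbb R$, write $[h]_{x,y}=(h(x+\cdot),h(y+\cdot))$. On pairs of fields, let $\mathcal G_\varepsilon$ be the $\sigma$-algebra generated by the restrictions to $H_\varepsilon$, and let $\mathcal G=\bigcap_{\varepsilon>0}\mathcal G_\varepsilon$. Let $\Pi$ be the law of two independent $\gamma$-wedge fields $(w_1,w_2)$.

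For $E\in\mathcal G$ set
$$E'=\{(k_1,k_2):(k_1+c,k_2+c)\in E\text{ for Lebesgue-a.e. }c\}.$$
Then $E'\in\mathcal G$, and $E'$ is invariant under adding a common constant to the two fields. Call a random pair of fields **typical** if it lies almost surely in $E'$ whenever $E\in\mathcal G$ and $\Pi(E)=1$.

**Lemma 5.1.** *Every $E\in\mathcal G$ has $\Pi(E)\in\{0,1\}$. If $\Pi(E)=1$, then almost surely $[\hat h]_{x,y}\in E'$ for $\nu_{\hat h}\otimes\nu_{\hat h}$-a.e. $(x,y)$ with $x<0<y$.*

*Proof.* Fix a constant $c$ and points $x<0<y$ different from $\pm1$. Put
$$h=\hat h+c+\tfrac\gamma2K(\cdot,x)+\tfrac\gamma2K(\cdot,y).$$
For small $r$, let $\mathcal O_r$ be generated by $h$ outside the half-discs of radius $r$ about $x$ and $y$. By (G1), given $\mathcal O_r$, the pair $[h]_{x,y}$ has on $H_r$ the form
$$(\xi_i-\gamma\log|\cdot|+m_i)_{i=1,2},$$
where the $\xi_i$ are independent mixed GFFs and the $m_i$ are fixed functions, smooth near $0$.

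Let $\chi_\varepsilon$ equal $1$ on $H_{\varepsilon^2}$, vanish off $H_\varepsilon$, and be affine in $\log|z|$ in between. The Dirichlet energy of $\chi_\varepsilon m_i$ is $O(1/\log(1/\varepsilon))$. Replacing $m_i$ by $\chi_\varepsilon m_i$ does not affect membership in $E$. Letting $\varepsilon\to0$ and using (G1), we see that $\mathbb P([h]_{x,y}\in E\mid\mathcal O_r)$ equals the deterministic number obtained by setting $m_1=m_2=0$.

By (1.1), the same reasoning applies to $(w_1,w_2)$, so that number is $\Pi(E)$. The $\sigma$-algebras $\mathcal O_r$ increase to $\sigma(h)$ as $r\downarrow0$. By Lévy's zero–one law, $1_E([h]_{x,y})=\Pi(E)$ almost surely. This proves the first claim.

Two applications of (G3) show that $h$ has the conditional law of $\hat h+c$ given $(x,y)$ under the measure $\mathbb P(d\hat h)\,\nu_{\hat h}(dx)\,\nu_{\hat h}(dy)$. The second claim follows by integrating over $x$, $y$ and $c$. ∎

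For a given field, let $x_\ell<0<y_\ell$ be the points at length $\ell$ from $0$. We consider only those $\ell$ for which both exist. Lemma 5.1 covers $(x_\ell,y_{\ell'})$ for almost every $(\ell,\ell')$, whereas welding requires $\ell=\ell'$.

**Lemma 5.2.** *If $E\in\mathcal G$ and $\Pi(E)=1$, then almost surely $[\hat h]_{x_\ell,y_\ell}\in E'$ for a.e. $\ell$. The same holds for $\hat h^T$.*

*Proof.* Fix $\delta\in(0,1)$. Take a smooth $\phi\ge0$ on $\overline{\mathbb H}$, supported within distance $\delta/4$ of the point $\delta/2$ and positive at that point. Adding $s\phi$ to $\hat h$ changes the length of $[0,\delta]$ by
$$u(s)=\int(e^{\gamma s\phi/2}-1)\,d\nu_{\hat h}.$$
This is a smooth function of $s$ with $u'>0$.

Whenever $y_\ell(\hat h+s\phi)>\delta$, the two points of $\hat h+s\phi$ at length $\ell$ are $x_\ell(\hat h)$ and $y_{\ell-u(s)}(\hat h)$, and $\phi$ vanishes near both. The map $(\ell,s)\mapsto(\ell,\ell-u(s))$ is a diffeomorphism onto its image, so preimages of null sets are null.

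By Lemma 5.1 and Fubini's theorem, there is thus a deterministic $s$ such that, almost surely, the conclusion holds for $\hat h+s\phi$ at a.e. $\ell$ with $y_\ell>\delta$. By (G1), the same is true of $\hat h$. Now let $\delta\to0$.

The property just proved is unaffected by adding a constant to the field. By Lemma 4.1 it passes to $\hat h^T$. ∎

### 5.2 Zooming in

For $s\in\mathbb R$, let $\mathcal N_sk=\psi^*k$, where $\psi$ is the real affine map taking $0$ and $1$ to the points at signed $\nu_k$-length $s$ and $s+1$ from the origin. (If there are no such points, take $\psi$ to be the identity.) Thus $\mathcal N_0$ selects an embedding of a surface marked at $0$ and $\infty$, and $\mathcal N_s$ also moves the first marked point by length $s$.

In this section each field is accompanied by its length measure. Convergence refers to $H^{-1}_{\rm loc}(\mathbb H)$ for the field and the vague topology for the measure. We let $U$ be uniform on $[0,1]$ and independent of everything else.

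**Lemma 5.3.** *If $(k_1,k_2)$ is typical and $s\in\mathbb R$, then as $C\to\infty$,*
$$\big(\mathcal N_s(k_1+U+C),\ \mathcal N_s(k_2+U+C)\big)\longrightarrow(\mathcal N_sw_1,\ \mathcal N_sw_2)\quad\text{in law.}$$

*Proof.* Let $\Pi'$ be the law of $(k_1+U,k_2+U)$. By typicality and the zero–one law of Lemma 5.1, $\Pi'=\Pi$ on $\mathcal G$. Apply backward martingale convergence to the densities of $\Pi$ and $\Pi'$ with respect to $(\Pi+\Pi')/2$. It shows that their total variation distance on $\mathcal G_\varepsilon$ tends to $0$ with $\varepsilon$.

So for small $\varepsilon$ we can couple the two pairs to agree on $H_\varepsilon$ with probability close to one. On that event, $\mathcal N_s(k_i+U+C)$ and $\mathcal N_s(w_i+C)$ agree on any given bounded set once $C$ is large. By (G4), the law of $(\mathcal N_s(w_i+C))_{i=1,2}$ does not depend on $C$. ∎

**Lemma 5.4.** *For a $\gamma$-wedge field $w$, the law of $\mathcal N_sw$ does not depend on $s\in\mathbb R$.*

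*Proof.* Given $\hat h$, choose $\ell$ uniformly between $0$ and $\min(\nu_{\hat h}[-1,0],\nu_{\hat h}[0,1])$. By Lemma 5.2, $[\hat h]_{x_\ell,y_\ell}$ is typical. Let $\ell'=\ell+se^{-\gamma(U+C)/2}$. With probability tending to one as $C\to\infty$,
$$\mathcal N_s\big(\hat h(y_\ell+\cdot)+U+C\big)=\mathcal N_0\big(\hat h(y_{\ell'}+\cdot)+U+C\big).$$
The total variation distance between the laws of $(\hat h,U,\ell)$ and $(\hat h,U,\ell')$ tends to zero. By Lemma 5.3, the left side therefore converges in law to $\mathcal N_sw$ and the right side to $\mathcal N_0w$. ∎

### 5.3 Conclusion of the proof

**Proof of Theorem 1.2.**

*Step 1: the starting point of the curve gives a typical pair.* Let $t$ be uniform on $[0,1]$ and independent of $(w,\eta)$. Let $a<0<b$ be the two preimages of $0$ under $F_t$. We claim that
$$(k_1,k_2):=[F_t^*w]_{a,b}$$
is typical.

By (1.1) with $\alpha=\gamma-2/\gamma$, we have $w=h^\circ$ on $H_1$. So replacing $w$ by $h^\circ$ does not change the germs at $a$ and $b$. Let $E\in\mathcal G$ have $\Pi(E)=1$. Proposition 4.2 with $T=1$ gives
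$$\lambda\,\mathbb P\big((k_1,k_2)\notin E'\big)=\mathbb E\int_0^11\big\{[\hat h^1]_{a_r,b_r}\notin E'\big\}\,dR_r=\mathbb E\int_0^{R_1}1\big\{[\hat h^1]_{x_\ell,y_\ell}\notin E'\big\}\,d\ell.$$
The second equality is the substitution $\ell=R_r=L_r$. The right side vanishes by Lemma 5.2. Since $\lambda>0$, the claim follows.

In particular, $\eta$ has finite length near $0$. By (G4) and the scale invariance of SLE, adding a constant to $w$ preserves the law of $X$. The total length of $\eta$ is positive and has a law invariant under multiplication by constants, so it is infinite.

*Step 2: the two sides are independent wedges.* Let $\varphi_i:\mathbb H\to D_i$ be conformal maps fixing $0$ and $\infty$. Equip $\varphi_i^*w$ with the length of $\partial D_i$, which is $\nu_w$ on the real line and the length from Section 4.3 on $\eta$. Put
$$S_i=\mathcal N_0(\varphi_i^*w),\qquad S_i^C=\mathcal N_0(\varphi_i^*w+U+C).$$
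By the invariance just noted, $(S_1^C,S_2^C)$ has the law of $(S_1,S_2)$ for every $C$.

Let $\psi_1=F_t^{-1}\circ\varphi_1-a$ and $\psi_2=F_t^{-1}\circ\varphi_2-b$, so that $\varphi_i^*w=\psi_i^*k_i$. The unzipped remainder of $\eta$ stays away from $a$ and $b$. By Schwarz reflection, $\psi_i$ is therefore analytic near $0$, with $\psi_i(0)=0$ and $\psi_i'(0)>0$. Near $0$ it carries the length of $\varphi_i^*w$ to $\nu_{k_i}$. This holds by definition on the side of $\eta$, and by (G2) on the side of $\mathbb R$.

Let $r_i=r_i(C)$ be the point such that $[0,r_i]$ has length one for $\varphi_i^*w+U+C$. Then $r_i\to0$ almost surely. For large $C$, the interval $[0,\psi_i(r_i)]$ has length one for $k_i+U+C$, and hence
$$S_i^C=\psi_{i,C}^*\,\mathcal N_0(k_i+U+C),\qquad\text{where }\ \psi_{i,C}(z)=\frac{\psi_i(r_iz)}{\psi_i(r_i)}.$$
Almost surely $\psi_{i,C}(z)\to z$ locally uniformly in $\mathbb C$. Pulling back a field and its measure is jointly continuous in the field, the measure and the map. By Lemma 5.3 and Slutsky's theorem, $(S_1^C,S_2^C)$ converges in law to $(\mathcal N_0w_1,\mathcal N_0w_2)$.

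So $(S_1,S_2)$ is a pair of independent $\gamma$-wedges. Because the convergence includes the measures, the lengths we assigned are the wedges' own boundary lengths. They agree along $\eta$ by (4.6).

*Step 3: the welding is unique.* A *welding* of a pair of surfaces is a conformal embedding of them as the left and right sides of a simple curve from $0$ to $\infty$ in $\mathbb H$, respecting the marked points and matching lengths along the curve. By Step 2, $X$ is a welding of $S=(S_1,S_2)$.

Given any other welding of $S$, the conformal maps between corresponding sides agree on $\eta$. They form a homeomorphism of $\overline{\mathbb H}$ that fixes $0$ and $\infty$ and is conformal off $\eta$. By (S2), it is a dilation. So almost every pair of independent $\gamma$-wedges has exactly one welding up to dilation, and $X=\operatorname{Weld}(S)$. The map $\operatorname{Weld}$ is measurable, since the conditional law of $X$ given $S$ is a point mass. This proves part 1.

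*Step 4: stationarity.* For $\ell\in\mathbb R$ define
$$\Theta_\ell(S_1,S_2)=(\mathcal N_{-\ell}S_1,\ \mathcal N_\ell S_2).$$
These maps form a group. They preserve the law of $S$, by independence and Lemma 5.4. In particular, $\Theta_\ell S$ almost surely has a unique welding.

Unzipping by length $\ell\ge0$ changes neither surface, except that it moves each first marked point a distance $\ell$ along $\eta$. So $\mathcal Z_{-\ell}X$ is a welding of $\Theta_{-\ell}S$, and must equal $\operatorname{Weld}(\Theta_{-\ell}S)$. For the same reason, a length-matched configuration unzips to $X$ exactly when it is a welding of $\Theta_\ell S$. The inverse $\mathcal Z_\ell X$ therefore exists and is unique almost surely, and
$$\mathcal Z_\ell\operatorname{Weld}(S)=\operatorname{Weld}(\Theta_\ell S)\qquad\text{almost surely, for each }\ell\in\mathbb R.$$
The group law and the invariance of the law of $X$ follow from the corresponding properties of $\Theta$. ∎

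## 6 Two questions

1. The rate $\lambda=(4-\kappa)/2$ vanishes as $\gamma\uparrow2$ to the same order as the subcritical length measure. Does a critical version of Proposition 4.2 give a direct proof of the welding theorem of Holden and Powell [HP21]?
2. For $\kappa\in(4,8)$, the boundary lengths have jumps under unzipping. Can their compensators be found by a calculation like that of Section 4.2?
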